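\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\rn}{\mathbb{R}^{N}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Ln}{\mathscr{L}^{-1}_{2,N-2}}
\newcommand{\Mo}{M_{2,N-2}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Well-posedness for chemotaxis-fluid models]{A short proof of well-posedness for chemotaxis-fluid models in arbitrary dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

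\begin{abstract}
We give a short, self-contained proof of Yomgne Diebou's theorem that the chemotaxis Navier-Stokes equations in $\rn$, $N\ge2$, are globally well-posed for small data in $L^\infty\times\Ln\times BMO^{-1}$. All the bilinear estimates, that of Koch and Tataru included, follow from one pointwise inequality for the heat equation, which is proved by the chain rule. The same argument gives local well-posedness and conservation of mass, and allows a potential force of any size.
\end{abstract}

\maketitle

\section{Introduction}

Aerobic bacteria suspended in water consume oxygen, swim up its gradient, and set the water in motion by their weight. A standard form of the model proposed for this process in \cite{Tu} is
\begin{equation}\label{CNS}\tag{CNS}
\begin{cases}
\partial_tc-\Delta c+cn+u\cdot\nabla c=0,\\
\partial_tn-\Delta n+\dv(n\nabla c)+u\cdot\nabla n=0,\\
\partial_tu-\Delta u+u\cdot\nabla u+n\nabla\Phi+\nabla p=0,\qquad \dv u=0,
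\end{cases}
\end{equation}
in $\rn\times(0,T)$. The unknowns are the oxygen concentration $c$, the cell density $n$, the velocity $u$ and the pressure $p$. The potential $\Phi=\Phi(x)$ is given.

Global solutions for small scale-invariant data were constructed in weak Lebesgue spaces by Kozono, Miura \& Sugiyama \cite{KMS}, and in Besov-Morrey spaces by Ferreira \& Postigo \cite{FP}, among others. Yomgne Diebou \cite{YD} carried the theory to the level of the theorem of Koch \& Tataru \cite{KT}, where the data are restricted only by Carleson conditions on their heat extensions. The proof in \cite{YD} quotes the bilinear estimate of \cite{KT}, for which another proof, through tent and Hardy spaces, is given in \cite{AF}. It treats each remaining operator by its own decomposition into balls and annuli, together with a weighted maximal inequality.

Our purpose is to replace these arguments by a single inequality. Let $Gh$ solve $(\partial_t-\Delta)Gh=h$ with zero initial value. Then, at every point of space-time,
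\begin{equation}\label{key}
G\big(|\nabla G(fw)|^2\big)\le \tfrac92\,\|G(w^2)\|_{L^\infty}\,G(f^2).
\end{equation}
The Carleson norms in question amount to sup norms of $G(f^2)$. Hence \eqref{key} needs no localization and does not depend on how $f$ scales, so it serves all three equations at once. Beyond it we use only Gaussian bounds, Plancherel's theorem and the contraction principle. No result of \cite{YD} or \cite{KT} is assumed.

The ideas behind \eqref{key} have the following sources. The energy identity for $V=G(fw)$ is the heart of \cite{KT}; see also \cite{KL}. It suffices when $V$ is bounded, but in the equation for $n$ one only knows $|V|\le Ct^{-1/2}$. We therefore add to the energy density $V^2$ the term $V^2/(1+G(w^2))$. This term comes from the Bellman function for the Carleson embedding theorem \cite{NTV}, and it is used as in Uchiyama's lemma \cite{PTW}. In probabilistic language, \eqref{key} is a form of the known $L^2$ bound for the bracket of an $L^2$ martingale with a $BMO$ martingale \cite{BB}, \cite[Lemma 1.6]{DT}. Other estimates that mix the Koch-Tataru space with a second critical space appear in \cite{LR}. Splitting time at $t/2$, and splitting the Leray projector into a short-range and a long-range part, are standard devices \cite{KT,AF}. What we contribute is the reduction of the whole problem to \eqref{key}.

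\section{Function spaces and main results}

Throughout, $N\ge2$ and $0<T\le\infty$, and $C$ denotes constants that depend only on $N$. We write $S_t=e^{t\Delta}$ for convolution with the heat kernel $g_t$, and
\[
Sf(x,t)=S_tf(x),\qquad Gh(t)=\int_0^tS_{t-s}h(s)\,ds .
\]

\begin{definition}
For $a\in\{0,1\}$ and $f$ a scalar or vector function on $\rn\times(0,T)$, put
\begin{gather*}
[f]_a=\sup_{x\in\rn,\ 0<R^2<T}\Big(R^{2a-N}\int_0^{R^2}\!\!\int_{B(x,R)}|f|^2\,dy\,dt\Big)^{1/2},\\
\|f\|_{Y_a}=\sup_{0<t<T}t^{\frac{1+a}2}\|f(t)\|_{L^\infty}+[f]_a .
\end{gather*}
The solution space is $\X_T=\X_{1,T}\times\X_{2,T}\times\X_{3,T}$, where
\[
\|c\|_{\X_{1,T}}=\sup_{0<t<T}\|c(t)\|_{L^\infty}+\|\nabla c\|_{Y_0},\qquad \X_{2,T}=Y_1,\qquad \X_{3,T}=Y_0 .
\]
We write $\X$ for $\X_\infty$.
\end{definition}

For the data, let $\|b\|_{BMO_R}$ be the supremum of the $L^2$ mean oscillations of $b$ over balls of radius at most $R$. Let $\|f\|_{BMO_R^{-1}}$ be the infimum of $\sum_j\|b_j\|_{BMO_R}$ over all representations $f=\sum_j\partial_jb_j$. For a tempered distribution $f$, let $\|f\|_{\mathscr L^{-1}_{2,N-2;R}}$ be $[Sf]_1$ with $T=R^2$. Taking $R=\infty$ defines $BMO$, $BMO^{-1}$ and $\Ln$. Requiring that these quantities tend to $0$ as $R\to0$ defines $VMO$, $\overline{VMO^{-1}}$ and $\overline{V\Ln}$. We set
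\[
\X_0=L^\infty\times\Ln\times BMO^{-1},\qquad
\|\Psi\|_{\Mo}=\sup_{x,R}R^{\frac{2-N}2}\|\Psi\|_{L^2(B(x,R))}.
\]
Up to normalizing constants these are the spaces of \cite{YD}. This includes the case $N=2$, which is defined separately there: for $N=2$ and $T=\infty$, $[\cdot]_1$ is the norm of $L^2(\mathbb R^2\times(0,\infty))$, so $\mathscr L^{-1}_{2,0}=\dot B^{-1}_{2,2}$ by Plancherel's theorem.

Let $\PP$ be the Leray projector. A \emph{mild solution} of \eqref{CNS} is a triple $U=[c,n,u]$ such that
\begin{equation}\label{mild}
U=U^0-\cN(U),\qquad U^0=[Sc_0,Sn_0,Su_0],
\end{equation}
where
\begin{align*}
\cN_1(U)&=G(cn+u\cdot\nabla c),\\
\cN_2(U)&=\dv G\big(n(u+\nabla c)\big),\\
\cN_3(U)&=\PP\dv G(u\otimes u)+\PP G(n\nabla\Phi).
\end{align*}
This is the usual Duhamel formulation, with the convolution operators $\dv$ and $\PP$ written in front of $G$. If $\dv u_0=0$, then $\dv u=0$.

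\begin{theorem}[Local well-posedness]\label{LWP}
Let $\nabla\Phi\in\Mo$, let $c_0$ be bounded and uniformly continuous, let $n_0\in\overline{V\Ln}$, and let $u_0\in\overline{VMO^{-1}}$ be divergence-free. For some $T>0$, \eqref{CNS} has exactly one mild solution in $\X_T$ such that
\begin{equation}\label{vanish}
\lim_{\tau\to0}\big(\|\nabla c\|_{\X_{3,\tau}}+\|n\|_{\X_{2,\tau}}+\|u\|_{\X_{3,\tau}}\big)=0 .
\end{equation}
\end{theorem}

\begin{theorem}[Global well-posedness]\label{GWP}
There are $\varepsilon,C_0>0$, depending only on $N$, with the following properties. Let $[c_0,n_0,u_0]\in\X_0$ with $\dv u_0=0$, and let $\nabla\Phi\in\Mo$.
\begin{enumerate}
\item[(i)] If $\|[c_0,n_0,u_0]\|_{\X_0}+\|\nabla\Phi\|_{\Mo}<\varepsilon$, then \eqref{CNS} has exactly one mild solution in the closed ball of $\X$ of radius $C_0\varepsilon$. It is a Lipschitz function of the initial data.
\item[(ii)] Put $K=\max(1,\|c_0\|_{L^\infty},\|\nabla\Phi\|_{\Mo})$. A mild solution in $\X$ exists as soon as
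\[
\|c_0\|_{BMO}+K\|n_0\|_{\Ln}+\|u_0\|_{BMO^{-1}}<\varepsilon .
\]
\item[(iii)] If in addition $n_0\in L^1(\rn)$, these solutions satisfy $n\in C([0,\infty);L^1(\rn))$ and $\int n(x,t)\,dx=\int n_0(x)\,dx$ for all $t$. The solution of Theorem \ref{LWP} has the same properties on $[0,T)$.
\end{enumerate}
\end{theorem}

The proof also applies to the double chemotaxis system of \cite{YD}. There $\nabla\Phi$ is replaced by any $\Psi\in\Mo$, the term $\dv(n\nabla v)$ is added to the equation for $n$, and
\[
\partial_tv-\Delta v+\kappa v+u\cdot\nabla v=n,\qquad v(0)=v_0,\qquad \kappa\ge0 .
\]

\begin{theorem}\label{DCNS}
Both theorems hold for the double chemotaxis system, with $v-e^{-\kappa t}Sv_0$ as a further component in $\X_{1,T}$. In Theorem \ref{LWP} one takes $v_0\in VMO$ and adds $\|\nabla v\|_{\X_{3,\tau}}$ to \eqref{vanish}. In Theorem \ref{GWP} one adds $\|v_0\|_{BMO}$ to the quantities assumed small.
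\end{theorem}

\begin{remark}
Parts (i) and (iii) of Theorem \ref{GWP} contain \cite[Theorem 2.7]{YD}, where (iii) is stated for $N=2$ and small $\|n_0\|_{L^1}$. The condition $n_0\in L^1$ supplements $n_0\in\Ln$ and cannot replace it, because $U\in\X$ forces $Sn_0=n+\cN_2(U)\in Y_1$ by Proposition \ref{bil} below.

Theorem \ref{LWP} contains \cite[Theorem 2.5]{YD}. The shift $e^{\delta^2\Delta}d_0$ in that statement, with $d_0$ bounded, belongs to $\X_{1,T}$ for finite $T$ and so does not change the solution space. Theorems \ref{LWP} and \ref{GWP}(ii) allow a large force, a question raised in \cite[Remark 2.11]{YD}. We do not revisit the sign preservation, the separate uniqueness criteria or the embeddings discussed in \cite{YD}.
\end{remark}

\begin{remark}
In the arXiv version of \cite{YD}, the local parts of the Carleson estimates rely on Lemma 3.4 there with $p=2$ and $\alpha=\beta=1/2$. That case asserts that $h\mapsto\int_0^s(s-\sigma)^{-1/2}\sigma^{-1/2}h(\sigma)\,d\sigma$ is bounded on $L^2(0,\infty)$. It fails: the integral diverges for $h=\sigma^{-1/2}|\log\sigma|^{-1}\mathbf 1_{(0,1/2)}\in L^2$. The proof below thus also repairs this step.
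\end{remark}

\section{Preliminaries and auxiliary results}

Summing the heat kernel over a grid of cubes of diameter $\sqrt t$ gives
\begin{equation}\label{gauss}
S_t|h|\le Ct^{-N/2}\sup_z\int_{B(z,\sqrt t)}|h| .
\end{equation}
Since $g_{t-s}\le2^{N/2}g_t$ for $s\le t/2$, the choice $h=\int_0^t|f|^2ds$ yields
\begin{equation}\label{early}
\int_0^{t/2}S_{t-s}|f(s)|^2ds\le Ct^{-a}[f]_a^2,\qquad 0<t<T .
\end{equation}

\begin{lemma}\label{dict}
For $a\in\{0,1\}$,
\[
C^{-1}[f]_a^2\le \sup_{0<t<T}t^a\|G(|f|^2)(t)\|_{L^\infty}\le C\|f\|_{Y_a}^2 .
\]
\end{lemma}

\begin{proof}
If $z\in B(x,R)$ and $0<\sigma\le R^2$, then $\int_{B(x,2R)}g_\sigma(y-z)\,dy\ge\int_{B(0,1)}g_1$. Integrating $G(|f|^2)(\cdot,R^2)$ over $B(x,2R)$ therefore gives the first inequality. For the second, use \eqref{early} on $(0,t/2)$ and the sup bound for $f$ on $(t/2,t)$.
\end{proof}

The linear estimates are classical, and we include their proof.

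\begin{lemma}\label{lin}
We have $\|Sf\|_{Y_a}\le C[Sf]_a$ and $\|\nabla Sb\|_{Y_0}\le C\|b\|_{BMO_{\sqrt T}}$. Consequently $\|Su_0\|_{Y_0}\le C\|u_0\|_{BMO^{-1}_{\sqrt T}}$.
\end{lemma}

\begin{proof}
For the first bound, average Jensen's inequality $|S_tf|^2\le S_{t-s}|S_sf|^2$ over $0<s<t/2$ and use \eqref{early}. Next, $\frac{d}{ds}S_{t-s}(S_sb)^2=-2S_{t-s}|\nabla S_sb|^2$. Integrating in $s$, with $b-m$ in place of $b$, we get for every constant $m$
\[
2G(|\nabla Sb|^2)(x,t)\le S_t\big((b-m)^2\big)(x).
\]
Let $m$ be the mean of $b$ on $B(x,\sqrt t)$. By a chain of overlapping balls, the mean on $B(z,\sqrt t)$ differs from $m$ by at most $C(1+|x-z|/\sqrt t)\|b\|_{BMO_{\sqrt T}}$. So the right side is at most $C\|b\|_{BMO_{\sqrt T}}^2$. Now apply Lemma \ref{dict} and the first bound.
\end{proof}

Sup bounds will be obtained through the norm $\|h\|_*=\sup_{\tau>0}\sqrt\tau\,\|S_\tau h\|_{L^\infty}$. Clearly $\|\nabla h\|_*\le C\|h\|_{L^\infty}$. For $v=Gh$, the identity $v(t)=S_{t/2}v(t/2)+\int_{t/2}^tS_{t-s}h(s)\,ds$ shows that
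\begin{equation}\label{restart}
\sqrt t\,\|v(t)\|_{L^\infty}\le C\|v(t/2)\|_*+C\sup_{t/2<s<t}s\|h(s)\|_* .
\end{equation}
Here and in the next lemma $h$ may be a divergence, with $G\dv H=\dv GH$.

\begin{lemma}\label{leray}
If $v=Gh$ is a vector field with $v(t)\in L^\infty$ for each $t$, then
\[
\|\PP v\|_{Y_0}\le C\Big([v]_0+\sup_{0<t<T}\|v(t)\|_*+\sup_{0<t<T}t\|h(t)\|_*\Big).
\]
\end{lemma}

\begin{proof}
With $D=\nabla\dv-\Delta$ we have $\PP=\int_0^\infty DS_\tau\,d\tau$, as the symbols show. Since $\|DS_\tau f\|_{L^\infty}\le C\tau^{-3/2}\|f\|_*$, this formula defines $\PP f$ whenever $\|f\|_*<\infty$, and $\|\PP f\|_*\le C\|f\|_*$. So \eqref{restart}, applied to $\PP v$ and $\PP h$, gives the sup bound.

Fix $R^2<T$ and consider the translation-invariant norm
\[
\langle v\rangle=\sup_x\|v\|_{L^2(B(x,R)\times(0,R^2))}.
\]
Split $\PP=S_{R^2}\PP+Q$, where $Q=\int_0^{R^2}DS_\tau\,d\tau$. Then $|S_{R^2}\PP v(t)|\le CR^{-1}\|v(t)\|_*$. The symbol of $Q$ is bounded by $1$. Let $k$ be the restriction of its kernel $\int_0^{R^2}Dg_\tau\,d\tau$ to $\{|x|>R\}$. The norm $\|k\|_{L^1}$ is finite and, by scaling, independent of $R$. Hence $\langle k*v\rangle\le C\langle v\rangle$. The operator $v\mapsto Qv-k*v$ is bounded on $L^2$, and its values on $B(x,R)$ depend only on those of $v$ on $B(x,2R)$. So it obeys the same bound. Altogether
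\[
\langle\PP v\rangle\le C\langle v\rangle+CR^{N/2}\sup_t\|v(t)\|_* ,
\]
which is the required estimate for $[\PP v]_0$.
\end{proof}

\subsection{Bilinear estimates}

\begin{lemma}\label{main}
Inequality \eqref{key} holds in $\rn\times(0,T)$ for all real-valued $f\in Y_a$ and $w\in Y_0$.
\end{lemma}

\begin{proof}
Normalize so that $G(w^2)\le1$, and suppose first that $f,w\in C_c^\infty(\rn\times(0,\infty))$. Put
\[
L=\partial_t-\Delta,\qquad V=G(fw),\qquad A=1+G(w^2)\in[1,2],\qquad q=V/A .
\]
Since $LV=fw$ and $LA=w^2$, the chain rule gives
\[
L(V^2)=2Vfw-2|\nabla V|^2,\qquad L(V^2/A)=2qfw-q^2w^2-2A|\nabla q|^2 .
\]
Adding these, we find that $Z=V^2+V^2/A$ satisfies
\begin{equation}\label{bellman}
LZ+2|\nabla V|^2\le 2(A+1)f\cdot qw-(qw)^2\le(A+1)^2f^2\le9f^2 .
\end{equation}
The function $Z$ is smooth, is bounded together with its derivatives, and vanishes near $t=0$. Thus $G(LZ)=Z\ge0$, and applying $G$ to \eqref{bellman} proves \eqref{key}.

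If $f$ and $w$ are only bounded and compactly supported, convolve them with a space-time mollifier $\eta\ge0$ supported in $t>0$. The normalization persists, because $G((\eta*w)^2)\le\eta*G(w^2)\le1$. Then pass to the limit by bounded convergence. In general, multiply $f$ and $w$ by the indicators of compact sets exhausting $\rn\times(0,T)$. The integral defining $\nabla G(fw)$ converges absolutely, since $fw$ is bounded for $s>t/2$ and $\int_0^{t/2}|fw|\,ds$ is uniformly locally integrable. So the truncated gradients converge pointwise, and Fatou's lemma finishes the proof.
\end{proof}

\begin{proposition}\label{bil}
For $a\in\{0,1\}$, with constants independent of $T$,
\begin{align}
\sup_{0<t<T}t^{a/2}\|G(fw)(t)\|_{L^\infty}+\|\nabla G(fw)\|_{Y_a}&\le C\|f\|_{Y_a}\|w\|_{Y_0},\label{b1}\\
\|G(cn)\|_{\X_{1,T}}&\le C\|c\|_{L^\infty}\|n\|_{Y_1},\label{b2}\\
\|\PP\dv G(u\otimes w)\|_{Y_0}&\le C\|u\|_{Y_0}\|w\|_{Y_0},\label{b3}\\
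\|\PP G(n\Psi)\|_{Y_0}&\le C\|n\|_{Y_1}\|\Psi\|_{\Mo}.\label{b4}
\end{align}
\end{proposition}

\begin{proof}
Let all the norms on the right equal $1$.

\emph{Proof of \eqref{b1}.} By Cauchy-Schwarz and Lemma \ref{dict},
\[
|G(fw)|^2\le G(f^2)\,G(w^2)\le Ct^{-a}.
\]
So $v=\nabla G(fw)$ and $h=\nabla(fw)$ satisfy $\|v(t)\|_*+t\|h(t)\|_*\le Ct^{-a/2}$, and \eqref{restart} gives the sup bound for $v$. Lemmas \ref{main} and \ref{dict} give $[v]_a\le C$.

\emph{Proof of \eqref{b2}.} Put $w=|cn|^{1/2}$. Then $w\le t^{-1/2}$, and $[w]_0^2\le C[n]_1$ by Cauchy-Schwarz. Apply \eqref{b1} with $a=0$ and $f=w\operatorname{sgn}(cn)$.

\emph{Proof of \eqref{b3}.} Take $h=\dv(u\otimes w)$ in Lemma \ref{leray}. The three terms on its right side were bounded in the proof of \eqref{b1}.

\emph{Proof of \eqref{b4}.} By \eqref{gauss}, $S_\tau|\Psi|^2\le C/\tau$. Hence $h=|n\Psi|$ satisfies $t\|h(t)\|_*\le C$. Put $F=Gh$. Using Cauchy-Schwarz in space, then in time, and then Lemma \ref{dict}, we get
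\[
\sqrt\tau\,S_\tau F(t)\le C\int_0^t\big(S_{\tau+t-s}\,n(s)^2\big)^{1/2}ds\le C\big(t\,S_\tau G(n^2)(t)\big)^{1/2}\le C .
\]
Thus $\|F(t)\|_*\le C$, and \eqref{restart} gives $F\le Ct^{-1/2}$. These two bounds imply
\[
G(F^2)(t)\le C\int_0^ts^{-1/2}S_{t-s}F(s)\,ds\le C\int_0^ts^{-1/2}(t-s)^{-1/2}ds\le C,
\]
so $[F]_0\le C$. Since $|G(n\Psi)|\le F$, Lemma \ref{leray} gives \eqref{b4}.
\end{proof}

\section{Proofs of main results}

One contraction argument serves for both theorems. Let $K\ge\max(1,\|\nabla\Phi\|_{\Mo})$. For $\Lambda\ge1$ and $0<r\le1$ define
\begin{gather*}
\rho(U)=\|\nabla c\|_{Y_0}+\Lambda\|n\|_{Y_1}+\|u\|_{Y_0},\qquad \|U\|_\Lambda=\|c\|_{L^\infty}+\rho(U),\\
\cD=\{U\in\X_T:\ \|c\|_{L^\infty}\le2K,\ \rho(U)\le r\}.
\end{gather*}
The norm $\|\cdot\|_\Lambda$ is equivalent to that of $\X_T$, and $\cD$ is closed. Let $U,U'\in\cD$ and let $\delta$ denote differences. Writing $\delta(cn)=c\,\delta n+n'\,\delta c$, and similarly for the other products, we obtain from Proposition \ref{bil}
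\begin{align*}
\|\delta\cN_1\|_{\X_{1,T}}&\le C\big(K\|\delta n\|_{Y_1}+r\|\delta c\|_{\X_{1,T}}+r\|\delta u\|_{Y_0}\big),\\
\Lambda\|\delta\cN_2\|_{Y_1}&\le Cr\big(\Lambda\|\delta n\|_{Y_1}+\|\delta c\|_{\X_{1,T}}+\|\delta u\|_{Y_0}\big),\\
\|\delta\cN_3\|_{Y_0}&\le C\big(K\|\delta n\|_{Y_1}+r\|\delta u\|_{Y_0}\big).
\end{align*}
The sum is at most $C_1(r+K/\Lambda)\|\delta U\|_\Lambda$, where $C_1=C_1(N)\ge1$. Fix $\Lambda=4C_1K$ and a small $r=r(N)\le1/(4C_1)$. Then
\begin{equation}\label{contr}
\|\cN(U)-\cN(U')\|_\Lambda\le\tfrac12\|U-U'\|_\Lambda,\qquad \|\cN(U)\|_\Lambda\le\tfrac12\rho(U).
\end{equation}
The second inequality follows from the first with $U'=[c,0,0]$, since $\cN(U')=0$. Suppose now that
\begin{equation}\label{small}
\|c_0\|_{L^\infty}\le K,\qquad \rho(U^0)\le r/2 .
\end{equation}
By \eqref{contr}, $U\mapsto U^0-\cN(U)$ is a contraction of $\cD$ into itself. So \eqref{mild} has exactly one solution in $\cD$. For two sets of data satisfying \eqref{small}, the solutions obey
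\begin{equation}\label{bounds}
\rho(U)\le2\rho(U^0),\qquad \|U-U'\|_\Lambda\le2\|U^0-U'^0\|_\Lambda .
\end{equation}

\subsection*{Proof of Theorem \ref{GWP}, (i) and (ii)}
Take $T=\infty$. By Lemma \ref{lin}, the hypothesis of (ii) gives $\rho(U^0)\le C\varepsilon$. So \eqref{small} holds if $\varepsilon$ is small, which proves (ii).

In (i) we may take $K=1$, and the hypothesis of (ii) holds. By \eqref{bounds} and Lemma \ref{lin}, the solution is Lipschitz in the data. Comparing it with the zero solution gives $\|U\|_\X\le C_0\varepsilon$, with $C_0$ independent of $\varepsilon$. Once $\Lambda C_0\varepsilon\le r$, the ball of radius $C_0\varepsilon$ lies in $\cD$, and uniqueness follows. \qed

\subsection*{Proof of Theorem \ref{LWP}}
Take $K$ as in Theorem \ref{GWP}(ii), and write $\rho_\tau$ for $\rho$ on the interval $(0,\tau)$. Uniform continuity gives $\|c_0\|_{BMO_R}\to0$ as $R\to0$. Hence $\rho_\tau(U^0)\to0$ by Lemma \ref{lin}, and \eqref{small} holds for small $T$. The bound \eqref{bounds} on $(0,\tau)$ gives \eqref{vanish}.

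Let $U,U'\in\X_T$ be two solutions that satisfy \eqref{vanish}, and enlarge $K$ so that it bounds $c$ and $c'$. On a short interval both lie in $\cD$, so they coincide there. Suppose they coincide up to a time $t_0\in(0,T)$. Then $U-U'=\cN(U')-\cN(U)$ remains true when $t_0$ is taken as the origin of time. The translated solutions satisfy \eqref{vanish}, because $\nabla c$, $n$ and $u$ are bounded for $t>t_0$. By \eqref{contr} they coincide beyond $t_0$. Hence $U=U'$. \qed

\subsection*{Proof of Theorem \ref{GWP}, (iii)}
Put $w=u+\nabla c$ and $\cT m=\dv G(mw)$, so that $\|w\|_{Y_0}\le r$ and $n=Sn_0-\cT n$. Let $E$ be the space of bounded continuous maps from $[0,T)$ to $L^1$. For $m\in E$,
\begin{equation}\label{L1}
\|\cT m(t)\|_{L^1}\le C\int_0^t(t-s)^{-1/2}\|m(s)w(s)\|_{L^1}\,ds\le Cr\sup_{s<t}\|m(s)\|_{L^1}.
\end{equation}
We claim that $\cT m\in E$. On compact subsets of $(0,T)$ it is the uniform limit, as $\sigma\to0$, of the continuous maps obtained by integrating over $(0,t-\sigma)$ only. It remains to show that $\cT m(t)\to0$ in $L^1$ as $t\to0$. By \eqref{L1} and density, we may assume that $m=\phi(x)$ with $\phi\in C_c(\rn)$. Then $y(s)=\|\phi w(s)\|_{L^1}$ is square integrable near $0$, and $y\le C_\phi s^{-1/2}$. H\"older's inequality gives
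\[
\int_0^t\frac{y(s)\,ds}{(t-s)^{1/2}}\le C_\phi^{1/2}\Big(\int_0^t\frac{ds}{(t-s)^{2/3}s^{1/3}}\Big)^{3/4}\Big(\int_0^ty^2\,ds\Big)^{1/4}.
\]
The first integral on the right is a constant and the second tends to $0$, which proves the claim.

As $r$ is small, \eqref{b1} and \eqref{L1} show that $\cT$ has norm at most $1/2$ on $Y_1$ and on $E$. Therefore $n=\sum_{k\ge0}(-\cT)^kSn_0$, with convergence in both spaces. The terms with $k\ge1$ have integral zero in $x$, because $\int\nabla g_t=0$. This proves (iii). \qed

\begin{remark}
Integrating \eqref{key} in $x$ shows that $\cT$ also has norm at most $Cr$ on $L^2(\rn\times(0,T))$. So for $N=2$ and $n_0\in\dot B^{-1}_{2,2}$, the local solution has $n\in L^2(\mathbb R^2\times(0,T))$ as well.
\end{remark}

\subsection*{Proof of Theorem \ref{DCNS}}
Let $G_\kappa h(t)=\int_0^te^{-\kappa(t-s)}S_{t-s}h(s)\,ds$ and $v^0=e^{-\kappa t}Sv_0$. The new equation reads $v=v^0-G_\kappa(u\cdot\nabla v-n)$, and Lemma \ref{lin} gives $\|\nabla v^0\|_{Y_0}\le C\|v_0\|_{BMO_{\sqrt T}}$.

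Estimates \eqref{b1} and \eqref{b2} hold for $G_\kappa$, uniformly in $\kappa$. Indeed, $|G_\kappa h|\le G|h|$, the proof of \eqref{restart} only acquires factors at most $1$, and the choice $V=G_\kappa(fw)$ adds the term $-2\kappa Z\le0$ to the right side of \eqref{bellman}.

Now seek $v$ in $v^0+\X_{1,T}$, add $\|\nabla v\|_{Y_0}$ to $\rho$, and measure differences of $v$ in $\X_{1,T}$. The new quadratic terms contribute $Cr\|\delta U\|_\Lambda$ to the Lipschitz estimate, and $G_\kappa n$ contributes $C\Lambda^{-1}\|\delta U\|_\Lambda$. Moreover, the nonlinearity vanishes at $[c,0,v,0]$. So \eqref{contr} holds with a larger $C_1$. Since $v$ enters the nonlinearity only through $\nabla v$, a change of $v_0$ affects the estimates only through $\|\nabla\delta v^0\|_{Y_0}$. The preceding proofs now apply, with $w=u+\nabla c+\nabla v$ in the last one. \qed

\begin{thebibliography}{99}

\bibitem{AF} P. Auscher and D. Frey, \emph{A new proof for Koch and Tataru's result on the well-posedness of Navier-Stokes equations in $BMO^{-1}$}, arXiv:1310.3783.

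\bibitem{BB} R. Ba\~nuelos and A. G. Bennett, \emph{Paraproducts and commutators of martingale transforms}, Proc. Amer. Math. Soc. 103 (1988), 1226--1234.

\bibitem{DT} F. Delbaen and S. Tang, \emph{Harmonic analysis of stochastic equations and backward stochastic differential equations}, arXiv:0801.3505.

\bibitem{FP} L. C. F. Ferreira and M. Postigo, \emph{Global well-posedness and asymptotic behavior in Besov-Morrey spaces for chemotaxis-Navier-Stokes fluids}, arXiv:1811.02709.

\bibitem{KL} H. Koch and T. Lamm, \emph{Geometric flows with rough initial data}, Asian J. Math. 16 (2012), 209--235.

\bibitem{KT} H. Koch and D. Tataru, \emph{Well-posedness for the Navier-Stokes equations}, Adv. Math. 157 (2001), 22--35.

\bibitem{KMS} H. Kozono, M. Miura and Y. Sugiyama, \emph{Existence and uniqueness theorem on mild solutions to the Keller-Segel system coupled with the Navier-Stokes fluid}, J. Funct. Anal. 270 (2016), 1663--1683.

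\bibitem{LR} P. G. Lemari\'e-Rieusset, \emph{Forces for the Navier-Stokes equations and the Koch and Tataru theorem}, arXiv:2209.12196.

\bibitem{NTV} F. Nazarov, S. Treil and A. Volberg, \emph{The Bellman functions and two-weight inequalities for Haar multipliers}, J. Amer. Math. Soc. 12 (1999), 909--928.

\bibitem{PTW} S. Petermichl, S. Treil and B. D. Wick, \emph{Carleson potentials and the reproducing kernel thesis for embedding theorems}, arXiv:math/0701851.

\bibitem{Tu} I. Tuval, L. Cisneros, C. Dombrowski, C. W. Wolgemuth, J. O. Kessler and R. E. Goldstein, \emph{Bacterial swimming and oxygen transport near contact lines}, Proc. Natl. Acad. Sci. USA 102 (2005), 2277--2282.

\bibitem{YD} G. Yomgne Diebou, \emph{Well-posedness for chemotaxis-fluid models in arbitrary dimensions}, arXiv:2111.04792.

\end{thebibliography}

\end{document}
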